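\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dd}{\mathrm d}

\title{The generalized argument shift conjecture:\\ a counterexample and the nilpotent case}
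\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bolsinov and Zhang conjectured that the Mischenko--Fomenko subalgebra of any finite-dimensional Lie algebra extends to a complete subalgebra which is commutative for both the Lie--Poisson and the frozen argument bracket. We disprove this conjecture. For each $m\ge3$ we give a Lie algebra of dimension $4m+8$ whose Mischenko--Fomenko subalgebras are their own Poisson centralizers and have transcendence degree $5$, whereas completeness requires $2m+5$. We also prove that the conjecture holds for all nilpotent Lie algebras.
\end{abstract}

\section{Introduction}
Let $\g$ be a finite-dimensional complex Lie algebra. Each $x\in\g^*$ defines a skew-symmetric form $\A_x(\xi,\eta)=\langle x,[\xi,\eta]\rangle$ on $\g$, with kernel $\g_x$. The smallest dimension of $\g_x$ is the \emph{index} $\ind\g$. The points at which it is attained are called \emph{regular}, and the other points form the set $\Sing$. Fix a regular $a\in\g^*$. The algebra $S(\g)$ of polynomials on $\g^*$ then has two Poisson brackets, the \emph{Lie--Poisson bracket} and the \emph{frozen argument bracket}:
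$$
\{F,G\}(x)=\A_x(\dd F(x),\dd G(x)),\qquad \{F,G\}_a(x)=\A_a(\dd F(x),\dd G(x)).
$$
We call a subalgebra \emph{bi-commutative} if both brackets vanish on it. Its transcendence degree is at most
$$
b(\g)=\tfrac12(\dim\g+\ind\g),
$$
and in the case of equality it is called \emph{complete}.

The basic example is the \emph{Mischenko--Fomenko subalgebra} $\F_a$ \cite{MF}. It is generated by the homogeneous terms of the Taylor expansions at $a$ of local coadjoint invariants whose differentials form a basis of $\g_a$. By Bolsinov's criterion \cite{Bol}, it is complete exactly when $\operatorname{codim}\Sing\ge2$. Sadetov \cite{Sad} proved that there is always a complete subalgebra commutative for the Lie--Poisson bracket alone. The \emph{generalized argument shift conjecture} of Bolsinov and Zhang \cite{BZ}, see also \cite[Conjecture 5.5]{BMMT}, asserts that for every $\g$ and every regular $a$ there is a complete bi-commutative subalgebra of $S(\g)$.

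Izosimov \cite{Iz} approached this conjecture by adjoining to $\F_a$ the shifts of the fundamental semi-invariant, a polynomial which defines the codimension one part $\Sing_0$ of $\Sing$. He proved that the resulting bi-commutative algebra $\widetilde\F_a$ is complete if and only if the generic stabilizer on every component of $\Sing_0$ is the direct sum of the two-dimensional non-Abelian Lie algebra and an Abelian one. Kozlov \cite{K1} showed that the shifts of the remaining semi-invariants do not raise the transcendence degree. He also proved that complete families of local analytic functions exist \cite{K2}. The conjecture itself has been verified in small dimensions \cite{Lob}, in particular for nilpotent Lie algebras of dimension seven \cite{Vor}.

The purpose of this paper is to decide whether some other extension of $\F_a$ is always complete when $\widetilde\F_a$ is not. The answer is negative in the strongest sense: an incomplete $\F_a$ may have no commutative extension at all (Theorem \ref{thm1}). So the conjecture is false. On the other hand, we construct a complete bi-commutative subalgebra for every nilpotent Lie algebra (Theorem \ref{thm2}).

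\section{The counterexample}\label{example}
Let $m\ge3$. Consider the Lie algebra $\n$ with basis $u_{i\alpha},e_\alpha,f_\alpha,y_i,z_i$, where $1\le i\le m$ and $\alpha=1,2$, and with non-zero brackets
$$
[u_{i1},u_{i2}]=2y_i,\qquad [u_{i\alpha},y_i]=e_\alpha,\qquad [u_{i\alpha},z_i]=f_\alpha .
$$
A double bracket of basis elements vanishes unless all three belong to one pair $u_{i1},u_{i2}$. In that case two of them coincide, so the Jacobi identity holds.

We call the pairs $u_i=(u_{i1},u_{i2})$, $e=(e_1,e_2)$, $f=(f_1,f_2)$ \emph{doublets}, and write $v\wedge v'=v_1v'_2-v_2v'_1$. Let $\sll$ act on $\n$ by derivations, trivially on $y_i,z_i$ and in the standard way on each doublet $d$. Choose its basis $\xi_{11},\xi_{12},\xi_{22}$ so that for $v,v'\in\C^2$ the element
$$
\xi(v,v')=v_1v_1'\xi_{11}+(v_1v_2'+v_2v_1')\xi_{12}+v_2v_2'\xi_{22}
$$
acts by
\begin{equation}\label{sl2}
[\xi(v,v'),d]=\tfrac12\bigl((v\wedge d)\,v'+(v'\wedge d)\,v\bigr).
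\end{equation}
Let $h$ be the derivation of $\n$ with the eigenvalues, or \emph{weights},
$$
\wt u_i=1,\qquad \wt y_i=2,\qquad \wt e=3,\qquad \wt z_i=-4,\qquad \wt f=-3 .
$$
It commutes with $\sll$. Our Lie algebra is
$$
\g(m)=(\sll\oplus\C h)\ltimes\n,\qquad \dim\g(m)=4m+8 .
$$
We regard its basis as coordinates on the dual space, and denote by $\chi$ the character which takes the coefficient of $h$. Put
\begin{equation}\label{defs}
t=e\wedge f,\qquad p_i=e\wedge u_i-y_i^2,\qquad
\Phi=th+6\xi(e,f)+\sum_i\bigl(2y_i\,f\wedge u_i+4z_ip_i\bigr).
\end{equation}

\begin{proposition}\label{basic}
Let $\g=\g(m)$.
\begin{enumerate}
\item The polynomials $t$ and $\Phi$ are invariants, $\ind\g=2$, and $\Sing=\{t=0\}$. In particular, $b(\g)=2m+5$.
\item Up to the coadjoint action, scaling, and adding a multiple of $\chi$, every regular element equals the point $a_0$ at which $e_1=f_2=1$ and all other coordinates vanish.
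\end{enumerate}
\end{proposition}
\begin{proof}
Wedge products of doublets, as well as $\xi(e,e)$ and $\xi(e,f)$, are $\sll$-invariant. Hence $t$ and $\Phi$ commute with $\sll$. They have weight zero, and $t$ commutes with $\n$. For $v=e$ or $v=f$ we have
\begin{equation}\label{table}
\{v\wedge u_i,u_j\}=-2\delta_{ij}y_iv,\qquad
\{v\wedge u_i,y_j\}=\delta_{ij}\,v\wedge e,\qquad
\{v\wedge u_i,z_j\}=\delta_{ij}\,v\wedge f .
\end{equation}
So $p_i$ commutes with $u_j,y_j,e,f$, and $\{p_i,z_j\}=\delta_{ij}t$. Together with \eqref{sl2}, this gives
\begin{gather*}
\{\Phi,e\}=3te-3te,\quad \{\Phi,f\}=-3tf+3tf,\quad \{\Phi,y_j\}=2ty_j-2ty_j,\quad \{\Phi,z_j\}=-4tz_j+4tz_j,\\
\{\Phi,u_j\}=tu_j-(e\wedge u_j)f+(f\wedge u_j)e .
\end{gather*}
The last expression vanishes for any three vectors in a plane. Thus $\Phi$ is invariant.

Take a point with $t\ne0$. Using $SL_2$ and scaling, we make $e,f$ the standard basis of $\C^2$. The flows of the $u_{i\alpha}$ then allow us to make $y=z=0$. After that, the flows of the $y_i,z_i$ make $u=0$, and those of the $e_\alpha,f_\alpha$ make $\xi=0$. We arrive at $a_0+c\chi$. The form $\A_{a_0}$ pairs the span of the $u_{i\alpha}$ non-degenerately with the span of the $y_i,z_i$, and it pairs $\sll$ with the span of the $e_\alpha,f_\alpha$ with rank $3$. So its corank is at most $2$. Since $\dd t(a_0)$ and $\dd\Phi(a_0)$ are independent, the corank is exactly $2$.

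If $t(x)=0$, then $ce+c'f=0$ at $x$ for some $(c,c')\ne0$. The $m+2$ elements $cy_i+c'z_i$ and $ce_\alpha+c'f_\alpha$ are $\A_x$-orthogonal to the hyperplane $\sll\ltimes\n$. Hence $\dim\g_x\ge m+1>2$.
\end{proof}

For regular $a$, the algebra $\F_a$ is therefore generated by the coefficients of $t(x+\lambda a)$ and $\Phi(x+\lambda a)$ as polynomials in $\lambda$.

\begin{theorem}\label{thm1}
Let $\g=\g(m)$ with $m\ge3$, and let $a\in\g^*$ be any regular element. Then $\F_a$ is a polynomial algebra in five variables. Every polynomial which commutes with $\F_a$ for one of the brackets $\{\,,\}$, $\{\,,\}_a$ belongs to $\F_a$.
\end{theorem}

\begin{corollary}\label{cor}
For no regular $a$ does $S(\g(m))$ contain a complete bi-commutative subalgebra. In particular, the generalized argument shift conjecture fails in dimension $20$.
\end{corollary}
\begin{proof}
Suppose that $C$ is such a subalgebra. As in \cite{BZ}, we observe that it must commute with $\F_a$. Indeed, for generic $x$ the space $\dd C(x)$ has dimension $b(\g)$ and is isotropic for all forms $\A_{x+\lambda a}$. So it contains $\g_{x+\lambda a}$ whenever $x+\lambda a$ is regular. Hence it contains $\dd\F_a(x)$, and $\{C,\F_a\}_a=0$. By Theorem \ref{thm1}, $C\subset\F_a$. This is impossible, as $5<2m+5$.
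\end{proof}

\begin{remark}
The polynomials in $e,f,y,z$ form a bi-commutative subalgebra. So the largest transcendence degree of a bi-commutative subalgebra is exactly $b(\g)-1$, while $\F_a$ itself is a maximal commutative subalgebra which misses completeness by $2m$. We do not claim that $20$ is the smallest dimension of a counterexample.
\end{remark}

\begin{remark}
Like the proof of the criterion in \cite{Iz}, our proof studies the points where the line $x+\lambda a$ meets $\Sing$. At each of these two points, a polynomial commuting with $\F_a$ produces symmetric tensors on $\PP^m$ which degenerate along $2^m+m$ hyperplanes. We exclude such tensors by the slope method for orbifold tangent sheaves, familiar from the work of Miyaoka and of Campana and P\u aun \cite{CP}.
\end{remark}

\section{Completeness for nilpotent Lie algebras}
The stabilizers in a nilpotent Lie algebra are nilpotent. By the criterion of \cite{Iz}, the algebra $\widetilde\F_a$ is then incomplete as soon as $\Sing$ has codimension one. Nevertheless, the conjecture holds for this whole class.

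\begin{theorem}\label{thm2}
Let $\g$ be a nilpotent Lie algebra, and let $a\in\g^*$ be regular. Then $S(\g)$ contains a complete bi-commutative subalgebra.
\end{theorem}

\begin{remark}
The construction starts from Vergne's commutative subalgebra \cite{Ver}, which in general is not bi-commutative. We evaluate it on the line $x+\lambda a$ and take invariants of a unipotent group of $\lambda$-dependent transformations. We do not know whether the conjecture holds for all solvable Lie algebras.
\end{remark}

\section{Semi-invariants of the singular set}\label{semi}
In Sections \ref{semi}--\ref{proof1} we let $\g=\g(m)$. Besides the $p_i$, consider the functions
$$
s=f_2/e_2,\qquad r_i=z_i-sy_i,\qquad q=\xi(e,e)+\sum_i\bigl(y_i\,e\wedge u_i-\tfrac23y_i^3\bigr).
$$
On $\Sing$ we have $f=se$. The weights are
\begin{equation}\label{weights}
\wt s=-6,\qquad \wt r_i=-4,\qquad \wt p_i=4,\qquad \wt q=6 .
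\end{equation}

\begin{proposition}\label{semiinv}
Let $\varphi$ be one of $s,r_i,p_i,q$, and let $\eta\in\g$. On $\Sing\cap\{e_2\ne0\}$ we have
$$
\{\eta,\varphi\}=\wt(\varphi)\,\chi(\eta)\,\varphi,\qquad\text{and}\qquad \Phi=2H,\quad\text{where } H=3sq+2\sum_i r_ip_i .
$$
\end{proposition}
\begin{proof}
For the first identity we must check that $\varphi$ commutes on $\Sing$ with $\sll$ and $\n$. The ratio $s$ of two parallel doublets is invariant under both. For $r_i$ it remains to note that $\{u_i,r_i\}=f-se=0$. The polynomials $p_i$ and $q$ are $\sll$-invariant, and the brackets of $p_i$ with $\n$ were found above. By \eqref{sl2} and \eqref{table}, $q$ commutes with $u_j,y_j,e$, while $\{q,z_j\}=ty_j$ and $\{q,f\}=te$. The second identity is obtained by substituting $f=se$ and $z_i=r_i+sy_i$ in \eqref{defs}.
\end{proof}

We also need the part of $\Sing$ where $s=\infty$. On $\Sing\cap\{f\ne0\}$ define $\sigma$ by $e=\sigma f$, and put
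\begin{equation}\label{chart2}
\begin{gathered}
w_i=y_i-\sigma z_i,\qquad \pi_i=f\wedge u_i-2z_iw_i-\sigma z_i^2,\\
\omega=\xi(f,f)+\sum_i\bigl(z_i\,f\wedge u_i-w_iz_i^2-\tfrac23\sigma z_i^3\bigr).
\end{gathered}
\end{equation}
Substituting $e=\sigma f$ and $y_i=w_i+\sigma z_i$ in the definitions of $s,r_i,p_i,q$, we find
\begin{equation}\label{glue}
s=\frac1\sigma,\qquad r_i=-\frac{w_i}\sigma,\qquad p_i=\sigma\pi_i-w_i^2,\qquad
q=\sigma^2\omega+\sum_i\bigl(\sigma w_i\pi_i-\tfrac23w_i^3\bigr).
\end{equation}
In these variables $H=3\sigma\omega+\sum_i w_i\pi_i$.

Now treat $s,r_i,p_i,q$ as independent variables with the weights \eqref{weights}. Let $\mathcal R$ be the algebra of those polynomials in them which have weight zero and remain polynomial after the substitution \eqref{glue}. Thus $H\in\mathcal R$. In the next section we show that $H$ generates $\mathcal R$.

\section{Symmetric tensors related to a hyperplane arrangement}
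Let $\tau_0,\dots,\tau_m$ be homogeneous coordinates on $\PP^m$, and let $T$ be its tangent sheaf. Consider the hyperplanes
$$
\ell_\epsilon=\tau_0+\sum_{i=1}^m\epsilon_i\tau_i=0\quad(\epsilon\in\{\pm1\}^m),\qquad\qquad \tau_i=0\quad(1\le i\le m).
$$
Give the former the coefficient $c=1/2$ and the latter the coefficient $c=1/3$. Choose roots $\theta_\epsilon^2=\ell_\epsilon$ and $\rho_i^3=\frac32\tau_i$. Let $\phi\colon Y\to\PP^m$ be the normalization of $\PP^m$ in the Galois extension of $\C(\PP^m)$ generated by all the ratios $\theta_\epsilon/\theta_{\epsilon'}$ and $\rho_i/\rho_j$. Its ramification index over each of our hyperplanes is $1/c$.

Define $\E\subset\phi^*T$ as the subsheaf of all $v$ with the following property. If $D$ is a prime divisor over one of the hyperplanes, with local equation $\ell$ and coefficient $c$, then
$$
\operatorname{ord}_D v(\ell)\ge c\operatorname{ord}_D\ell .
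$$
So along $D$ the sheaf $\E$ is generated by $\ell^c\,\partial/\partial\ell$ and the vector fields tangent to the hyperplane.

We use two standard facts on torsion-free sheaves on a polarized normal complex projective variety \cite[Section 1.6 and Theorem 3.1.4]{HL}. First, such a sheaf has a unique Harder--Narasimhan filtration with slope-semistable factors. Its first term is saturated and has the largest slope among all subsheaves. Second, the tensor product of slope-semistable sheaves, modulo torsion, is slope-semistable. It follows that if the first term for $\E$ has negative degree, then the double dual of $\E^{\otimes k}$ has no non-zero sections for $k>0$.

\begin{proposition}\label{vanish}
Let $m\ge3$ and $k>0$. A rational section of $S^k\E$ which is regular in codimension one is zero.
\end{proposition}
\begin{proof}
We compute degrees with respect to $\phi^*\mathcal O(1)$ and divide them by $\deg\phi$. Let $\E_1$ be the first term of the Harder--Narasimhan filtration of $\E$. It suffices to prove that $\deg\E_1<0$.

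The sign changes $\tau_i\mapsto\pm\tau_i$, $1\le i\le m$, lift to $Y$. These lifts and the Galois group preserve $\E$ and the polarization, hence they preserve $\E_1$. By Galois descent at the generic point, $\E_1=\E\cap\phi^*\G$ in codimension one, where $\G\subset T$ is a non-zero saturated subsheaf invariant under the sign changes. If $\G$ is tangent to one of our hyperplanes, the condition defining $\E$ there holds on all of $\phi^*\G$. Otherwise it cuts out a subsheaf of colength $c\operatorname{ord}_D\ell$ along each $D$. Therefore
$$
\deg\E_1=\deg\G-\sum c,
$$
the sum being over the hyperplanes to which $\G$ is not tangent. By symmetry, $\G$ is tangent either to all of the hyperplanes $\ell_\epsilon=0$ or to none of them.

Suppose it is tangent to none. If $\G=T$, then $\deg\E_1=m+1-2^{m-1}-m/3<0$. If $\G\ne T$, then $\deg T/\G\ge1$, because $T(-1)$ is globally generated. Hence $\deg\E_1\le m-2^{m-1}<0$.

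Suppose it is tangent to all. Then $v\mapsto(v(\ell_\epsilon)/\ell_\epsilon)_\epsilon$ embeds $\G$ in the trivial bundle whose fibre is $\C^{2^m}$ modulo the diagonal. The Pl\"ucker coordinates of this subsheaf are forms of degree $-\deg\G$. If $\deg\G\ge0$, they are constants, so at the generic point the image is spanned by constant vectors. We obtain a rational vector field $v$ on $\C^{m+1}$ with $v(\ell_\epsilon)=b_\epsilon\ell_\epsilon$, where the constants $b_\epsilon$ are not all equal. But the four forms $\ell_\epsilon$ on a two-dimensional face of the cube $\{\pm1\}^m$ satisfy a unique linear relation, and it involves all four. Applying $v$ to this relation, we see that $b_\epsilon$ is constant on every such face, and so on the whole cube. This contradiction gives $\deg\E_1\le\deg\G<0$.
\end{proof}

\begin{proposition}\label{R}
If $m\ge3$, then $\mathcal R=\C[H]$.
\end{proposition}
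\begin{proof}
Give $s,r_i,p_i,q$ the degrees $0,1,2,3$, and likewise $\sigma,w_i,\pi_i,\omega$. The substitution \eqref{glue} is homogeneous, so $\mathcal R$ is graded. A monomial of weight zero and of degree $k$ in the variables $s,r$ has degree $3k$. Let $F\in\mathcal R$ be homogeneous of degree $3k$. If $k=0$, then $F$ is constant. We show that for $k>0$ the irreducible polynomial $H$ divides $F$. Since $3\sigma\omega+\sum w_i\pi_i$ is coprime to $\sigma$, the quotient lies in $\mathcal R$, and the proposition follows by induction.

Substitute
$$
q=\tau_0,\qquad p_i=-\rho_i^2,\qquad s=\eta_0,\qquad r_i=-\rho_i\eta_i,\qquad\text{where } \tau_i=\tfrac23\rho_i^3 .
$$
Then $H=3\sum_{j=0}^m\tau_j\eta_j$. The polynomial $F$ becomes a form of degree $k$ in $\eta$. Its coefficients are polynomials in $\tau_0,\rho$ which are homogeneous of degree $k$ in $\tau$. Reading $\eta_j$ as $\partial/\partial\tau_j$ and factoring out the Euler field $\sum\tau_j\eta_j$, we obtain a rational section $\Psi$ of $\phi^*S^kT$. It is zero if and only if $F$ vanishes on $H=0$. By Proposition \ref{vanish}, it remains to check that $\Psi$ is a regular section of $S^k\E$ near a generic point of each prime divisor $D\subset Y$. We do so in an affine chart of $\PP^m$, where $\rho_i$ and $\theta_\epsilon$ are holomorphic near such a point.

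If $D$ does not lie over a hyperplane $\ell_\epsilon=0$, then $\eta_0$ and the $\rho_i\eta_i$ give local sections of $\E$, and $F$ is a polynomial in them with holomorphic coefficients.

Let $D$ lie over $\ell_\epsilon=0$. The change $(\rho_i,\eta_i)\mapsto(-\rho_i,-\eta_i)$ preserves $F$, so we may assume that all $\epsilon_i=1$. Write $\theta=\theta_\epsilon$, so that $q=\theta^2-\frac23\sum\rho_i^3$. The expressions
$$
\kappa=\theta\eta_0,\qquad \nu_i=\rho_i(\eta_0-\eta_i)
$$
give local sections of $\E$. Since $s=\kappa/\theta$ and $r_i=\nu_i-s\rho_i$, we have $F\in\C[\theta^{\pm1},\rho,\kappa,\nu]$. On the other hand, solving \eqref{glue} gives
$$
\sigma=\frac\theta\kappa,\qquad w_i=\rho_i-\sigma\nu_i,\qquad \pi_i=-\nu_i(w_i+\rho_i),\qquad
\omega=\kappa^2-\frac13\sum_i\nu_i^2(w_i+2\rho_i).
$$
As $F\in\mathcal R$, this shows that $F\in\C[\theta,\rho,\kappa^{\pm1},\nu]$. Hence $F$ is a polynomial in $\theta,\rho,\kappa,\nu$, and $\Psi$ is regular along $D$.
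\end{proof}

\section{Proof of Theorem 1}\label{proof1}
Adding a multiple of $\chi$ to $a$ changes neither the frozen argument bracket nor $\F_a$, because $t(x+c\chi)=t(x)$ and $\Phi(x+c\chi)=\Phi(x)+ct(x)$. By Proposition \ref{basic}, we may thus assume that $a=a_0$. The shift by $\lambda a$ adds $\lambda$ to $e_1$ and $f_2$. Write $g^\lambda(x)=g(x+\lambda a)$. Then
$$
t^\lambda=\lambda^2+t_1\lambda+t_2,\qquad \Phi^\lambda=\Phi_1\lambda^2+\Phi_2\lambda+\Phi_3,\qquad \Phi_1=h+6\xi_{12},
$$
and $\F_a$ is generated by the components of the map $J=(t_1,t_2,\Phi_1,\Phi_2,\Phi_3)\colon\g^*\to\C^5$.

\begin{proposition}\label{section}
The map $J$ has a polynomial section. In particular, its components are algebraically independent.
\end{proposition}
\begin{proof}
Consider the affine subspace on which $e_1,f_1,h,\xi_{22},z_1$ are arbitrary, $e_2=y_1=1$, and the other coordinates vanish. There $t^\lambda=\lambda^2+e_1\lambda-f_1$ and $\Phi^\lambda=t^\lambda h+6\lambda\xi_{22}-4z_1$. So $J$ maps this subspace isomorphically onto $\C^5$.
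\end{proof}

For an invariant $g$ we have $\{g^\lambda,\cdot\}=-\lambda\{g^\lambda,\cdot\}_a$. Hence $\F_a$ has the same centralizer for the two brackets. Let $F$ belong to this centralizer.

Fix distinct numbers $\lambda_1,\lambda_2$, and let
$$
N=\{x\in\g^*\mid t^\lambda(x)=(\lambda-\lambda_1)(\lambda-\lambda_2)\text{ for all }\lambda\},\qquad N^\circ=N\cap\{e_2\ne0\}.
$$
The variety $N$ is the product of a smooth irreducible quadric surface and an affine space. For $x\in N$ both points $x+\lambda_ja$ are singular. For a function $\varphi$ on $\Sing$ we write $\varphi^{(j)}(x)=\varphi(x+\lambda_ja)$.

\begin{proposition}\label{coords}
The functions $s^{(j)},r_i^{(j)},p_i^{(j)},q^{(j)}$ for $j=1,2$, together with $\zeta=\xi(e^{(1)},e^{(2)})$ and $\Phi_1$, identify $N^\circ$ with the open subset $s^{(1)}\ne s^{(2)}$ of $\C^{4m+6}$.
\end{proposition}
\begin{proof}
We solve for the coordinates in turn. Since $s^{(j)}=(f_2+\lambda_j)/e_2$, any pair $s^{(1)}\ne s^{(2)}$ determines $e_2\ne0$ and $f_2$. The equations of $N$ then determine $e_1$ and $f_1$. The functions $r^{(j)}=z-s^{(j)}y$ determine $y$ and $z$. As $e^{(1)}\wedge e^{(2)}=(\lambda_1-\lambda_2)e_2\ne0$, the $p^{(j)}$ determine $u$, and $q^{(1)},q^{(2)},\zeta$ determine $\xi$. Finally, $\Phi_1$ determines $h$.
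\end{proof}

\begin{proposition}\label{poly}
The restriction $F|_{N^\circ}$ is a polynomial in $\Phi_1$ and the two groups of variables $(s,r,p,q)^{(j)}$. It has weight zero in each group separately.
\end{proposition}
\begin{proof}
As $\F_a$ is bi-commutative, the vector fields $\{t^\lambda,\cdot\}_a$ and $\{\Phi^\lambda,\cdot\}_a$ are tangent to $N$ and annihilate $\Phi_1$. Let $g$ be $t$ or $\Phi$, let $x\in N^\circ$, and put $\eta=\dd g(x+\lambda a)\in\g_{x+\lambda a}$. If $\varphi$ is one of $s,r_i,p_i,q$, then by Proposition \ref{semiinv}
$$
(\lambda_j-\lambda)\{g^\lambda,\varphi^{(j)}\}_a(x)
=(\A_{x+\lambda_ja}-\A_{x+\lambda a})\bigl(\eta,\dd\varphi(x+\lambda_ja)\bigr)
=\wt(\varphi)\,\chi(\eta)\,\varphi^{(j)}(x).
$$
Here $\chi(\eta)=0$ for $g=t$, while $\chi(\eta)=t^\lambda(x)=(\lambda-\lambda_1)(\lambda-\lambda_2)$ for $g=\Phi$. Therefore, for all $\lambda$,
\begin{gather*}
\{t^\lambda,\varphi^{(j)}\}_a=0,\\
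\{\Phi^\lambda,\varphi^{(1)}\}_a=(\lambda_2-\lambda)\wt(\varphi)\varphi^{(1)},\qquad
\{\Phi^\lambda,\varphi^{(2)}\}_a=(\lambda_1-\lambda)\wt(\varphi)\varphi^{(2)} .
\end{gather*}
In the coordinates of Proposition \ref{coords}, the field $\{t,\cdot\}_a$ is thus a multiple of $\partial/\partial\zeta$. It is non-zero, since $\{t,\xi_{11}\}_a=e_2$. So $F$ does not depend on $\zeta$. Taking $\lambda=\lambda_j$, we see that $F$ is annihilated by the derivation $W_j$ which multiplies each variable of the $j$-th group by its weight and kills the others.

Write $F=G/(s^{(1)}-s^{(2)})^n$ with $G$ polynomial and $n\ge0$ minimal. The equation $W_1F=0$ reads
$$
(s^{(1)}-s^{(2)})\,W_1G=-6n\,s^{(1)}G .
$$
If $n>0$, it shows that $s^{(1)}-s^{(2)}$ divides $G$, contrary to minimality. Hence $n=0$.
\end{proof}

\begin{proposition}\label{infty}
The polynomial of Proposition \ref{poly} remains a polynomial when the substitution \eqref{glue} is made in either group of variables.
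\end{proposition}
\begin{proof}
By symmetry, consider the first group. The substitution gives $F=(\sigma^{(1)})^{-n}G$, where $n\ge0$ is minimal and $G$ is a polynomial in
\begin{equation}\label{list}
(\sigma,w,\pi,\omega)^{(1)},\qquad (s,r,p,q)^{(2)},\qquad \Phi_1 .
\end{equation}
Let $D\subset N$ be the divisor $e^{(1)}=0$. On $D$ we have $e=(-\lambda_1,0)$ and $f_2=-\lambda_2$, the other coordinates are free, and
$$
f^{(1)}=(f_1,\lambda_1-\lambda_2),\qquad e^{(2)}=(\lambda_2-\lambda_1,0).
$$
Since $\sigma^{(1)}=e_2/(f_2+\lambda_1)$ and $s^{(2)}=f_1/(e_1+\lambda_2)$, all the functions \eqref{list} are regular near $D$, and $\sigma^{(1)}|_D=0$.

The remaining functions \eqref{list} take arbitrary prescribed values on $D$. Indeed, we first choose $f_1$ to fix $s^{(2)}$, and then $y,z$ to fix $w^{(1)}=y$ and $r^{(2)}=z-s^{(2)}y$. The vectors $f^{(1)},e^{(2)}$ form a basis. So by \eqref{chart2} we can choose $u$ to fix $\pi^{(1)},p^{(2)}$, then $\xi$ to fix $\omega^{(1)},q^{(2)}$, and finally $h$ to fix $\Phi_1$.

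If $n>0$, then $G=(\sigma^{(1)})^nF$ vanishes on $D$, because $F$ is regular there. It follows that $\sigma^{(1)}$ divides the polynomial $G$, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Propositions \ref{poly} and \ref{infty}, $F|_N\in\mathcal R\otimes\mathcal R\otimes\C[\Phi_1]$. By Proposition \ref{R}, it is a polynomial in $H^{(1)},H^{(2)},\Phi_1$. Moreover, $2H^{(j)}=\Phi^{\lambda_j}$ on $N$, by Proposition \ref{semiinv}. Since $\lambda_1\ne\lambda_2$ were arbitrary, $F$ is constant on every fibre of $J$ with $t_1^2\ne4t_2$. If $\iota$ is the section of Proposition \ref{section}, then $F=(F\circ\iota)\circ J$ on a dense set, and hence everywhere. Thus $F\in\F_a$.
\end{proof}

\section{Linear algebra related to a pencil of forms}
Let $A,B$ be skew-symmetric forms on a finite-dimensional complex space $V$, viewed also as maps $V\to V^*$. Consider $P=A+\lambda B$ over the field $\mathbb K=\C((\lambda^{-1}))$, and assume that $P$ and $B$ have the same corank $r$. Let $\p\subset V\otimes\mathbb K$ be a maximal isotropic subspace for $P$ which is spanned by vectors from $V[\lambda]$. Then $\Ker P\subset\p$, and the annihilator of $\p$ is $P\p$. Put
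$$
\mathcal T=V^*\cap P\bigl(\p+V[\lambda]\bigr).
$$

\begin{proposition}\label{LA}
The annihilator $\Ann\mathcal T\subset V$ is isotropic for both $A$ and $B$, and has dimension $\frac12(\dim V+r)$.
\end{proposition}
\begin{proof}
Let $\mathcal M$ consist of the series $\mu=\mu_1\lambda^{-1}+\mu_2\lambda^{-2}+\dots$ which lie in $\p+V[\lambda]$ and for which $P\mu$ is polynomial. For such a series $P\mu=B\mu_1$ and $A\mu_1=-B\mu_2$. Let $L=\{\mu_1\mid\mu\in\mathcal M\}$. Since $\lambda\mu-\mu_1\in\mathcal M$, we have $AL\subset BL$.

\emph{The space $L$ is isotropic.} Take $\mu,\mu'\in\mathcal M$. They differ by polynomial vectors from elements $\nu,\nu'\in\p$. As $P\nu$ and $P\nu'$ are polynomial and $P(\nu,\nu')=0$, the series $P(\mu,\mu')$ is a polynomial. Its coefficient of $\lambda^{-1}$ is $B(\mu_1,\mu_1')$, which is therefore zero. So $L$ is isotropic for $B$, and hence for $A$.

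\emph{We have $\mathcal T=BL$.} Clearly $BL\subset\mathcal T$. The module $\Ker P\cap V[[\lambda^{-1}]]$ is a direct summand of rank $r$, and its constant terms lie in $\Ker B$. So every vector of $\Ker B$ is such a constant term. Now let $P\mu\in V^*$ with $\mu\in\p+V[\lambda]$. If $\mu$ has leading term $v\lambda^k$ with $k\ge0$, then $Bv=0$, and we can remove this term by subtracting an element of $\Ker P$. After finitely many steps $\mu\in\mathcal M$, so $P\mu\in BL$.

\emph{We have $\Ann\mathcal T\subset L$.} A vector $v\in\Ann\mathcal T$ extends to a linear functional on $V^*[\lambda]$ which vanishes on $V^*[\lambda]\cap P(\p+V[\lambda])$. This functional sends $\delta$ to the coefficient of $\lambda^{-1}$ in $\langle\delta,\mu\rangle$, for some series $\mu=v\lambda^{-1}+\mu_2\lambda^{-2}+\dots$. It vanishes on $PV[\lambda]$, so $P\mu$ is polynomial. Choose a $\C[\lambda]$-basis of $V^*[\lambda]$ whose first elements $\delta_1,\dots,\delta_l$ span $P\p$. Then $\langle\delta_i,\mu\rangle$ is a polynomial for $i\le l$, which means that $\mu\in\p+V[\lambda]$. Thus $\mu\in\mathcal M$ and $v\in L$.

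The first two claims give $L\subset L^{\perp}=\Ann\mathcal T$, where $\perp$ refers to $B$. By the third claim, $\Ann\mathcal T=L=L^\perp$. So this space is maximal isotropic for $B$ and has the stated dimension.
\end{proof}

\section{Proof of Theorem 2}
We use the following form of Rosenlicht's theorem \cite[Theorems 2.3 and 3.3]{PV}. For a unipotent group acting on an irreducible affine variety, the rational invariants separate generic orbits and are quotients of regular invariants. Hence, on a dense open invariant subset of the smooth locus, the common kernel of the differentials of regular invariants is the tangent space to the orbit.

Let $\g$ be nilpotent, and choose a complete flag of ideals $\g_1\subset\dots\subset\g_n=\g$. For any skew-symmetric form on $\g$, the sum of the kernels of its restrictions to the $\g_i$ is maximal isotropic \cite[Lemma 1.12.3]{Dix}. For the form $\A_x$ with $x$ generic, the $i$-th kernel is spanned by the differentials of the polynomial invariants of $\g_i$. Let $W\subset S(\g)$ be the span of the invariants of all the $\g_i$ up to a sufficiently large degree. This is a finite-dimensional $\g$-module, since the $\g_i$ are ideals. For $x$ in a non-empty Zariski open set $U$, the space $\dd W(x)$ is isotropic for $\A_x$ and has dimension $b(\g)$.

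Let $\varphi\colon\g^*\to W^*$ be the equivariant evaluation map, and define
$$
\psi\colon\g^*\to W^*[\lambda],\qquad \psi(x)=\varphi(x+\lambda a).
$$
Let $\g=\g^1\supset\g^2\supset\dots$ be the lower central series. For $k\ge1$ the space
$$
\mathfrak G_k=\sum_{j\ge1}\g^j\otimes\C[\lambda]_{\le jk}
$$
is a finite-dimensional nilpotent subalgebra of $\g[\lambda]$. These subalgebras increase, and their union is $\g[\lambda]$. The unipotent group $\Gamma_k=\exp\mathfrak G_k$ acts locally finitely on $W^*[\lambda]$. So the closure $Z_k$ of $\Gamma_k\cdot\psi(\g^*)$ is an irreducible affine variety. Put
$$
C_k=\psi^*\bigl(\C[Z_k]^{\Gamma_k}\bigr)\subset S(\g).
$$
We claim that for large $k$ this subalgebra is complete and bi-commutative.

For $x\in U$, let $P=\A_x+\lambda\A_a$, and let $\p$ be the $\mathbb K$-span of $\dd W(x+\lambda a)$. It is isotropic for $P$ and has dimension $b(\g)$. Since $a$ is regular, the assumptions of Proposition \ref{LA} hold with $r=\ind\g$. The kernel of $\dd\varphi(x+\lambda a)$ over $\mathbb K$ is the annihilator $P\p$ of $\p$. By equivariance, the tangent space to the $\Gamma_k$-orbit of $\psi(x)$ is the image of $P\mathfrak G_k$ under $\dd\varphi(x+\lambda a)$.

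Every non-empty open invariant subset of $Z_k$ meets $\psi(\g^*)$. By Rosenlicht's theorem, there is therefore a non-empty Zariski open set $U_k\subset U$ on which
$$
\Ann\dd C_k(x)=\g^*\cap P(\p+\mathfrak G_k).
$$
Shrinking $U_k$, we may assume that the dimension of this space is constant on $U_k$.

The set $U_\infty=\bigcap_kU_k$ is Zariski dense, because $\C$ is uncountable. For $x\in U_\infty$ the spaces $\Ann\dd C_k(x)$ increase with $k$, their union is $\mathcal T$, and their dimensions do not depend on $x$. So there is a single $k$ such that $\dd C_k(x)=\Ann\mathcal T$ for all $x\in U_\infty$. By Proposition \ref{LA}, this space has dimension $b(\g)$ and is isotropic for both $\A_x$ and $\A_a$. Hence $C_k$ is complete and bi-commutative. \qed

\end{document}
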